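\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{introA}{Theorem~\ref{thm:main}}
\newtheorem*{introB}{Theorem~\ref{thm:proj}}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\gU}{\mathfrak U}
\newcommand{\gB}{\mathfrak B}
\newcommand{\cC}{\mathcal C}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\tW}{\widetilde W}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Lagrangian tori in hyperk\"ahler manifolds]{Lagrangian tori in hyperk\"ahler manifolds\\ --- \\ A short proof of a theorem of Greb, Lehn, and Rollenske}
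\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C26, 14J42, 14D06, 32J27}
\keywords{hyperk\"ahler manifold, Lagrangian fibration, algebraic reduction}

\begin{document}

\begin{abstract}
Greb, Lehn, and Rollenske proved that a Lagrangian torus in a non-projective hyperk\"ahler manifold is a fibre of a holomorphic Lagrangian fibration, and that this fibration is an algebraic reduction. We give a short proof that uses neither the structure theory of algebraic reductions nor any semi-ampleness theorem. The Hodge index theorem and Verbitsky's relation show that every curve in the universal family of deformations of the torus lies in a fibre, and this forces the evaluation map to be an isomorphism. The method also applies to projective manifolds, where it replaces the minimal model program in the passage from almost holomorphic to holomorphic fibrations.
\end{abstract}

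\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Together with tori and Calabi--Yau manifolds, hyperk\"ahler manifolds are the building blocks of compact K\"ahler manifolds with trivial first Chern class \cite{Bea83}. Here a \emph{hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold $X$, of dimension $2n$, whose holomorphic two-forms are the multiples of a single symplectic form $\sigma$. By work of Matsushita \cite{Mat99}, the non-trivial fibrations on such a manifold are Lagrangian, and their smooth fibres are tori. Beauville asked about the converse \cite[Sect.~1.6]{Bea11}.

\begin{question}
Does every Lagrangian torus in a hyperk\"ahler manifold occur as a fibre of a (possibly meromorphic) Lagrangian fibration?
\end{question}

Our purpose is to give a simple proof of the main theorem of Greb, Lehn, and Rollenske \cite[Thm.~4.1]{GLR}, which settles the non-projective case.

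\begin{introA}
Suppose that $L$ is a Lagrangian torus in a non-projective hyperk\"ahler manifold $X$ of dimension $2n$. Then $L$ is a fibre of a holomorphic Lagrangian fibration $f\colon X\to B$ onto a normal projective variety, and $f$ is an algebraic reduction of $X$. In particular, $X$ has algebraic dimension $n$.
\end{introA}

This theorem is an ingredient in the full answer to Beauville's question \cite{HW,Mat14}, and in the recent proof of the hyperk\"ahler SYZ conjecture by Engel and Mauri \cite{EM}. Its original proof relies on the description of algebraic reductions by Campana, Oguiso, and Peternell \cite{COP} and excludes their ``isotypically semisimple'' cases. Amerik and Campana \cite[Thm.~6]{AC13} found a shorter argument for the existence of an \emph{almost holomorphic} fibration. It is based on Campana's quotient and algebraicity theorems and on their earlier study of meromorphic fibrations. On both routes the holomorphic map comes from \cite[Thms.~3.7 and 4.1]{COP}, and hence from the K\"ahler version, due to Nakayama and Fujino, of Kawamata's semi-ampleness theorem for nef and abundant line bundles.

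The proof below needs none of these results. As in \cite{GLR}, we consider the compact family $\pi\colon\gU\to B$ of cycles that are deformations of $L$, with its evaluation map $\epsilon\colon\gU\to X$. We show directly that $\epsilon$ is an isomorphism. Integration over $L$ gives a nef isotropic class $\ell$ that has degree zero on all curves. Suppose that a curve in $\gU$ maps onto a curve $C\subset B$. By the Hodge index theorem, $\ell$ then vanishes on the $(n+1)$-dimensional varieties swept out by the cycles over $C$. This is impossible, because Verbitsky's relation makes the $(n+1)$-st power of a K\"ahler class divisible by $\ell$. So $\pi$ contracts every curve, and it follows quickly that $\epsilon$ is finite and of degree one.

The model is the classical fact that every curve on a surface of algebraic dimension one is vertical. Two ideas are taken from \cite{COP}: the deduction of nefness from Huybrechts' description of the K\"ahler cone (Thm.~3.4 there), and the use of the Hodge index theorem on the preimage of a curve (proof of Thm.~4.1 there).

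With an additional argument for nefness, the same proof works for projective manifolds.

\begin{introB}
For a Lagrangian torus $L$ in a projective hyperk\"ahler manifold $X$, the following conditions are equivalent.
\begin{enumerate}
\item $L$ is a strong fibre of an almost holomorphic Lagrangian fibration.
\item Some small deformation $(X',L')$ of $(X,L)$ has $X'$ non-projective.
\item Some non-zero $\delta\in H^{1,1}(X,\IR)$ satisfies $q(\delta)\geq0$ and $\delta|_L=0$.
\item $L$ is a fibre of a holomorphic Lagrangian fibration.
\end{enumerate}
\end{introB}

Here $q$ is the Beauville--Bogomolov form. The equivalence of (i) and (ii) is part of \cite[Thm.~5.3]{GLR}, where it is proved by degenerating fibrations in relative cycle spaces. The implication from (i) to (iv) is due to Matsushita \cite{Mat14}. It sharpens the construction of holomorphic models in \cite[Sect.~6]{GLR}, and both earlier arguments use the minimal model program. We do not reprove the theorem of Hwang and Weiss \cite{HW}, by which these conditions always hold. It enters only in Remark~\ref{rem:HW}, where we compare (iii) with the corresponding condition in \cite{GLR}.

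\section{Preliminaries on hyperk\"ahler manifolds}

Throughout, $X$ is a hyperk\"ahler manifold of dimension $2n$ with a K\"ahler form $\omega$. We use the same letter for a closed form, its class, and their pull-backs. Curves are compact. A class on a compact K\"ahler manifold is \emph{nef} if it is a limit of K\"ahler classes. Pull-backs of nef classes are nef, and a product of nef classes has non-negative integral over any effective cycle.

\subsection{The Beauville--Bogomolov form}\label{sect:q}
We refer to \cite{Bea83,GHJ} for the following facts. The form $q$ on $H^2(X,\IC)$ is non-degenerate and defined over $\IQ$, and $\int_X\alpha^{2n}$ is a fixed positive multiple of $q(\alpha)^n$. We have $q(\sigma)=0$, $q(\sigma,\bar\sigma)>0$, and $H^{1,1}(X)=\{\sigma,\bar\sigma\}^\perp$. On $H^{1,1}(X,\IR)$ the form $q(\alpha,\beta)$ is a fixed positive multiple of $\int_X\alpha\beta(\sigma\bar\sigma)^{n-1}$ and is Lorentzian, that is, of signature $(1,h^{1,1}-1)$. The \emph{positive cone} $\cC\subset H^{1,1}(X,\IR)$ is the component of $\{q>0\}$ containing $\omega$.

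For any Lorentzian form the closed positive cone is self-dual, and two non-zero orthogonal vectors of non-negative square are proportional.

\begin{theo}[Huybrechts {\cite{HuyE}, \cite[Prop.~3.2]{HuyK}}]\label{thm:huy}\leavevmode
\begin{enumerate}
\item $X$ is projective if and only if $\NS(X)$ contains a class with $q>0$.
\item Every class in $\cC$ is represented by a closed positive current.
\item A class in $\overline\cC$ with non-negative degree on all rational curves is nef.
\end{enumerate}
\end{theo}

\begin{theo}[Verbitsky \cite{Ver}, see also \cite{Bog}]\label{thm:ver}
If $\alpha\in H^2(X,\IC)$ and $q(\alpha)=0$, then $\alpha^{n+1}=0$.
\end{theo}

This relation is a quick consequence of the local Torelli theorem: it holds for the symplectic forms of small deformations of $X$, and their classes fill an open subset of the irreducible quadric $\{q=0\}$. In particular, for an isotropic class $\lambda\in H^{1,1}(X,\IR)$ with $q(\lambda,\omega)>0$ we have
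\begin{equation}\label{eq:ver}
(\omega-t\lambda)^{n+1}=0,\qquad\text{where }\ t=\frac{q(\omega)}{2q(\lambda,\omega)}>0.
\end{equation}

\subsection{Lagrangian fibrations}
An $n$-dimensional subvariety of $X$ is \emph{Lagrangian} if $\sigma$ vanishes on its smooth part. A \emph{Lagrangian fibration} is a holomorphic surjection onto a normal complex space whose fibres are connected and have Lagrangian components. An \emph{algebraic reduction} is a dominant meromorphic map to a normal projective variety that induces an isomorphism on fields of meromorphic functions.

The following fact is well known, compare \cite[Thm.~2.3]{COP} and \cite[Sect.~1]{AC13}. It is needed only after the fibration has been constructed. We include a proof to show that it involves no semi-ampleness theorem.

\begin{lem}\label{lem:base}
The base of a Lagrangian fibration $f\colon X\to B$ is projective.
\end{lem}

\begin{proof}
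As the image of a compact K\"ahler manifold, $B$ is bimeromorphic to a compact K\"ahler manifold $B'$ \cite{Var}. A holomorphic two-form on $B'$ pulls back to a degenerate one on $X$, so it is zero. Hence $B'$ is projective by Kodaira's theorem, and $B$ is Moishezon. Choose a prime divisor $G\subset B$.

A general smooth $n$-dimensional germ $(S,x)\subset X$ maps finitely onto $(B,f(x))$, say with degree $e$. Pull $G$ back over the smooth locus of $B$ and take the closure in $S$. The norm of an equation of this divisor is a local equation of $eG$. So, after passing to a multiple, we may assume that $G$ is Cartier.

The class $\lambda=f^*c_1(G)$ is effective and non-zero, and $\lambda^{2n}=0$. Thus $q(\lambda,\omega)>0$ and $q(\lambda)=0$. Let $V\subset B$ be irreducible of dimension $k>0$. Let $W$ be a component of $f^{-1}(V)$ of dimension $n+k$, and $F$ a general fibre of $W\to V$. Write $\omega=(\omega-t\lambda)+t\lambda$ and expand. By \eqref{eq:ver} and $\lambda^{k+1}|_W=0$ only one term survives:
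\[
0<\int_W\omega^{n+k}=\binom{n+k}{k}t^k\,(G^k\cdot V)\int_F\omega^n .
\]
So $G^k\cdot V>0$ for all $V$. This implies that $G$ is ample, by the Nakai--Moishezon criterion for Moishezon spaces (\cite{Moi}, see also \cite[Thm.~3.11]{Kol}).
\end{proof}

\section{The family and the class of a Lagrangian torus}

Let $L\subset X$ be a \emph{Lagrangian torus}, that is, a Lagrangian submanifold isomorphic to a complex torus. In this section $X$ may or may not be projective.

\subsection{The family of deformations}
We recall the standard construction, compare \cite[Sect.~3]{GLR}. The Douady space of $X$ is smooth at every Lagrangian submanifold \cite{Ran,Voi}. The normal bundle $N_{L/X}\cong\Omega^1_L$ is trivial, so the evaluation map of the universal deformation of $L$ is locally biholomorphic along $L$. Being injective on $L$, it is biholomorphic near $L$. We obtain an open neighbourhood $N$ of $L$ and a proper holomorphic submersion
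\[
g\colon N\to\Delta,\qquad g^{-1}(0)=L,
\]
onto a ball $\Delta\subset\IC^n$.

Let $\gB_n(X)$ be the Barlet space of effective $n$-cycles in $X$ \cite{Bar}. Its connected components are compact \cite{Fuj,Lie}, and the homology class of the cycle is constant on each of them. A cycle supported in $N$ is a sum of fibres of $g$, and it is a single fibre if it is homologous to $L$. So $g$ defines a holomorphic homeomorphism from $\Delta$ onto a neighbourhood of $[L]$ in $\gB_n(X)$.

Let $B$ be the normalisation of the unique irreducible component of $\gB_n(X)$ through $[L]$, and write $L_b$ for the cycle given by $b\in B$. Then $\Delta$ is an open subset of $B$, and $L_b=L$ only for $b=0$. The incidence set, with its reduced structure, is a compact complex space with two projections:
\[
B\xleftarrow{\ \pi\ }\gU=\{(b,x)\in B\times X\mid x\in\operatorname{supp}L_b\}\xrightarrow{\ \epsilon\ }X .
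\]
For a holomorphic map from a smooth connected curve $C$ to $B$, we denote by $\gU_C\subset C\times X$ the reduced pull-back of $\gU$, and by $L_c$ the cycle over $c\in C$.

\begin{lem}\label{lem:family}\leavevmode
\begin{enumerate}
\item $\gU$ is irreducible of dimension $2n$. The map $\epsilon$ is surjective and restricts to an isomorphism $\pi^{-1}(\Delta)\to N$.
\item Every $L_b$ has connected support and Lagrangian components.
\item Every irreducible component of $\gU_C$ dominates $C$ and has dimension $n+1$. If the image of $C$ meets $\Delta$, then $\gU_C$ is irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
Supports of cycles vary continuously, so $\gU\to B$ and $\gU_C\to C$ are open, with fibres of pure dimension $n$. Hence every irreducible component dominates the base, with relative dimension $n$. Over $\Delta$ the family is the graph of $g$, a submersion with connected fibres. This gives the irreducibility statements. The image of $\epsilon$ is analytic and contains $N$, so it is $X$. We have proved (i) and (iii).

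The finite part of the Stein factorisation of $\pi$ has degree one, as we see over $\Delta$. Since $B$ is normal, it is an isomorphism, and the fibres of $\pi$ are connected. For $n\geq2$ we have $\int_{L_b}\sigma\bar\sigma\omega^{n-2}=\int_L\sigma\bar\sigma\omega^{n-2}=0$. The integrand is non-negative and vanishes only where the restriction of $\sigma$ does, so the components of $L_b$ are Lagrangian. For $n=1$ this is automatic.
\end{proof}

\subsection{A class in the closed positive cone}
Let $K$ be the kernel of the restriction map $H^2(X,\IR)\to H^2(L,\IR)$. Define $\ell\in H^2(X,\IR)$ by
\begin{equation}\label{eq:ell}
q(\ell,\alpha)=\int_L\alpha\,\omega^{n-1}\qquad\text{for all }\alpha\in H^2(X,\IR).
\end{equation}
In this formula $L$ can be replaced by any $L_b$. Note that $\ell\in K^\perp$ and $q(\ell,\omega)>0$.

\begin{lem}\label{lem:class}
The torus $L$ is projective, $K^\perp\subset\NS(X)_\IR$, and $\ell\in\overline\cC$.
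\end{lem}

\begin{proof}
Since $\sigma$ and $\bar\sigma$ vanish on $L$, every class in $H^2(X,\IR)$ restricts to a class of type $(1,1)$. A rational class close to $\omega$ therefore restricts to a rational K\"ahler class, and $L$ is projective; this argument is from \cite[Prop.~2.1]{Cam}. The space $K^\perp$ is defined over $\IQ$ and orthogonal to $\sigma$ and $\bar\sigma$, so it lies in $\NS(X)_\IR$.

Choose a non-negative smooth form $\mu$ of top degree on $\Delta$, with compact support and integral one. Extended by zero, $g^*\mu$ is a smooth, closed, strongly positive $(n,n)$-form on $X$. By Fubini's theorem it represents the class of $L$. Given $\alpha\in\cC$, choose a closed positive current $T$ in the class $\alpha$ by Theorem~\ref{thm:huy}\,(ii). Then
\[
q(\ell,\alpha)=\int_XT\wedge g^*\mu\wedge\omega^{n-1}\geq0 .
\]
Since $\overline\cC$ is self-dual, it contains $\ell$.
\end{proof}

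\section{The non-projective case}

\begin{theo}\label{thm:main}
Suppose that $L$ is a Lagrangian torus in a non-projective hyperk\"ahler manifold $X$ of dimension $2n$. Then $L$ is a fibre of a holomorphic Lagrangian fibration $f\colon X\to B$ onto a normal projective variety, and $f$ is an algebraic reduction of $X$. In particular, $X$ has algebraic dimension $n$.
\end{theo}

\subsection{Curves in the universal family}
The next proposition is the heart of the proof. Neither it nor its corollary requires $X$ to be non-projective.

\begin{prop}\label{prop:curves}
Assume that $\ell$ is nef and $q(\ell)=0$. Then $\pi$ contracts every irreducible curve $\Gamma\subset\gU$ with $\ell\cdot\Gamma=0$.
\end{prop}

\begin{proof}
Let $C$ be the normalisation of $\Gamma$. We have to show that $C\to B$ is constant. The graph of $C\to X$ is a section $S\subset\gU_C$. Let $\phi\in H^2(C,\IR)$ be the class of a point, so that $\rho=\omega+\phi$ is a K\"ahler class on $C\times X$.

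\smallskip
\emph{Step 1: on each component, $\ell$ is a multiple of $\phi$.} Let $W$ be an irreducible component of $\gU_C$, and let $\tW\to W$ be a resolution obtained by blowing up smooth centres in $C\times X$. Then $\tW$ carries a K\"ahler class $\kappa=\rho-[E]$ with $E$ an effective $\IR$-divisor. For general $c\in C$ we have
\[
0\leq\int_{\tW}\ell\,\phi\,\kappa^{n-1}
\leq\int_{\tW}\ell\,\phi\,\rho^{n-1}
=\int_{W_c}\ell\,\omega^{n-1}
\leq\int_{L_c}\ell\,\omega^{n-1}=q(\ell)=0 .
\]
Indeed, all the classes involved are nef. The second inequality holds because $\rho^{n-1}-\kappa^{n-1}=[E]\sum_{i=0}^{n-2}\rho^i\kappa^{n-2-i}$, and the third because the fibre $W_c$ is a union of components of $L_c$.

By the Hodge index theorem the form $\int_{\tW}\alpha\beta\kappa^{n-1}$ on $H^{1,1}(\tW,\IR)$ is Lorentzian. The nef classes $\ell$ and $\phi\neq0$ are orthogonal for it. Hence
\[
\ell=a_W\,\phi\quad\text{in }H^2(\tW,\IR)
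\]
for some real number $a_W$. The same equation holds on $\widetilde S=S$ with $a_S=0$, since $\ell\cdot\Gamma=0$.

\smallskip
\emph{Step 2: all $a_W$ are zero.} Consider the finite collection consisting of $S$ and the components of $\gU_C$. Call two members $W,W'$ \emph{adjacent} if $W\cap W'$ dominates $C$. In that case, resolve a component of $\tW\times_{C\times X}\tW'$ that dominates $C$. This gives a compact K\"ahler manifold on which $\phi\neq0$ and $a_W\phi=\ell=a_{W'}\phi$. So $a_W=a_{W'}$.

Over a general point $c\in C$, every member has a non-empty fibre, and only adjacent members meet. The support of $L_c$ is connected, so any two members are joined by a chain of adjacent ones. Thus $a_W=a_S=0$ for all $W$.

\smallskip
\emph{Step 3: the cycles do not move.} Since $\ell$ vanishes on $\tW$, relation \eqref{eq:ver} gives
\[
\int_{\tW}\omega^{n+1}=\int_{\tW}(\omega-t\ell)^{n+1}=0 .
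\]
Hence the image of each $W$ in $X$ has dimension at most $n$. All the cycles $L_c$ are therefore supported on one analytic set of dimension $n$, which carries only countably many $n$-cycles. As $B\to\gB_n(X)$ is finite, $C\to B$ is constant.
\end{proof}

\begin{cor}\label{cor:iso}
Assume that $\ell$ is nef and $q(\ell)=0$. Then $\ell|_L=0$, the map $\epsilon$ is an isomorphism, and $f=\pi\circ\epsilon^{-1}\colon X\to B$ is a Lagrangian fibration with fibre $L$ and projective base.
\end{cor}

\begin{proof}
The nef class $\ell|_L$ contains a closed positive current, whose mass is $\int_L\ell\,\omega^{n-1}=q(\ell)=0$. So $\ell|_L=0$.

We first show that $\epsilon$ is finite. By Stein factorisation it is a proper bimeromorphic map followed by a finite map. By Hironaka's Chow lemma \cite[Cor.~2]{Hir}, the former is dominated by a projective morphism. Thus every fibre of $\epsilon$ is the image of a projective scheme, and a fibre of positive dimension would contain a curve. The class $\ell$ has degree zero on this curve, so $\pi$ would contract it as well, by Proposition~\ref{prop:curves}. This is absurd, since $\gU\subset B\times X$.

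Now let $V$ be an irreducible component of $\epsilon^{-1}(L)$. The set $\epsilon^{-1}(L)$ is locally defined by $n$ equations, so $\dim V\geq n$. Hence $V\to L$ is finite and surjective, and $V$ is projective by Lemma~\ref{lem:class}. Since $\ell|_L=0$, Proposition~\ref{prop:curves} shows that $\pi$ contracts every curve in $V$. Therefore $\pi(V)$ is a single point $b$, and $L$ is a component of $L_b$. These two cycles have the same volume, so $L_b=L$ and $b=0$.

Thus $\epsilon^{-1}(L)=\{0\}\times L$, and $\epsilon$ is locally biholomorphic along this set. So $\epsilon$ is a finite map of degree one from a reduced and irreducible space onto a manifold, hence an isomorphism. The assertions on $f$ follow from Lemmas~\ref{lem:family} and~\ref{lem:base}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sect:proof}
As $X$ is not projective, $q$ is negative semi-definite on $\NS(X)_\IR$ by Theorem~\ref{thm:huy}\,(i). By Lemma~\ref{lem:class}, $\ell$ lies in this space and $q(\ell)\geq0$. Hence $q(\ell)=0$. An isotropic vector of a semi-definite form lies in its kernel, so
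\begin{equation}\label{eq:kernel}
q(\ell,\gamma)=0\qquad\text{for all }\gamma\in\NS(X)_\IR .
\end{equation}
Integration over a curve is a rational linear form on $H^2(X,\IC)$ that kills $\sigma$ and $\bar\sigma$. It therefore equals $q(\,\cdot\,,\gamma)$ for some $\gamma\in\NS(X)_\IQ$. So $\ell$ has degree zero on all curves, and it is nef by Theorem~\ref{thm:huy}\,(iii). Corollary~\ref{cor:iso} now provides the fibration $f\colon X\to B$, with $B$ normal and projective.

It remains to show that every meromorphic function $h$ on $X$ comes from $B$. Let $D$ be the polar divisor of $h$, and choose $b\in\Delta$ with $L_b\not\subset D$. By \eqref{eq:ell} and \eqref{eq:kernel}, the effective divisor $D|_{L_b}$ has volume $q(\ell,D)=0$, so it is empty. Thus $f(D)$ is a proper analytic subset of $B$. Over its complement $h$ is holomorphic, hence constant on the fibres of $f$. The image of the graph of $h$ in $B\times\IP^1$ is then the graph of a meromorphic function on $B$ whose pull-back is $h$. So $f$ is an algebraic reduction, and the algebraic dimension of $X$ is $\dim B=n$.\qed

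\section{The projective case}

An \emph{almost holomorphic Lagrangian fibration} is a dominant meromorphic map from $X$ to a normal compact space that is holomorphic and proper over a dense Zariski-open set, with connected Lagrangian fibres there. Following \cite{GLR}, we call these fibres \emph{strong}.

\begin{theo}\label{thm:proj}
For a Lagrangian torus $L$ in a projective hyperk\"ahler manifold $X$, the following conditions are equivalent.
\begin{enumerate}
\item $L$ is a strong fibre of an almost holomorphic Lagrangian fibration.
\item Some small deformation $(X',L')$ of $(X,L)$ has $X'$ non-projective.
\item Some non-zero $\delta\in H^{1,1}(X,\IR)$ satisfies $q(\delta)\geq0$ and $\delta|_L=0$.
\item $L$ is a fibre of a holomorphic Lagrangian fibration.
\end{enumerate}
\end{theo}

In this section $X$ is projective and the class $\omega$ is integral, so that $\ell\in\NS(X)_\IQ$. The space $B$ is the normalisation of a component of the Chow variety, so $B$ and $\gU$ are projective. To apply Corollary~\ref{cor:iso} we need a different reason for $\ell$ to be nef.

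\subsection{A criterion for nefness}
We keep the notation $\phi$ and $\rho=\omega+\phi$ from the proof of Proposition~\ref{prop:curves}.

\begin{lem}\label{lem:pencil}
Assume that $q(\ell)=0$. Let $W$ be a component of some $\gU_C$, with projective resolution $\tW$. If the class $\ell$ vanishes on the general fibre of $\tW\to C$, then $\ell$ is numerically equivalent on $W$ to $a\phi$ for some $a\geq0$.
\end{lem}

\begin{proof}
Let $C^\circ\subset C$ be the open set over which $\tW\to C$ is smooth, and let $u$ be a local coordinate on it. As $\sigma$ vanishes on the fibres, we can write $\sigma=du\wedge\theta$ with $\theta$ a relative holomorphic one-form. Hence $\sigma^2=0$ on $\tW$, and for $\alpha\in H^{1,1}(X,\IR)$ we have
\[
R(\alpha):=\int_{\tW}\sigma\bar\sigma\alpha^{n-1}
=\int_{C^\circ}\Bigl(\int_{\tW_u}i\theta\wedge\bar\theta\wedge\alpha^{n-1}\Bigr)\,i\,du\wedge d\bar u .
\]
The form $\theta$ is closed on each fibre, so the inner integral depends only on the class of $\alpha$ on that fibre. Thus $R(\omega+s\ell)=R(\omega)\geq0$ for all $s\in\IR$.

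The class $\alpha+\sigma+z\bar\sigma$ is isotropic for $z=-q(\alpha)/(2q(\sigma,\bar\sigma))$. Integrating its $(n+1)$-st power over $\tW$, we get $\int_W\alpha^{n+1}+n(n+1)zR(\alpha)=0$ from Theorem~\ref{thm:ver}. For $\alpha=\omega+s\ell$ this reads
\[
\int_W(\omega+s\ell)^{n+1}=\frac{n(n+1)R(\omega)}{2q(\sigma,\bar\sigma)}\bigl(q(\omega)+2s\,q(\ell,\omega)\bigr).
\]
Comparing coefficients gives $\int_W\ell\,\omega^n\geq0$ and $\int_W\ell^2\omega^{n-1}=0$.

Put $a=\int_W\ell\,\omega^n\big/\int_W\phi\,\omega^n\geq0$ and $\nu=\ell-a\phi$. On $\tW$ we have $\phi^2=0$ and, by hypothesis, $\ell\phi=0$. It follows that
\[
\int_W\nu\rho^n=\int_W\nu^2\rho^{n-1}=0 .
\]
The class $\rho$ is ample on $W$. By Bertini's theorem, each irreducible curve in $W$ lies on an irreducible surface cut out by $n-1$ divisors whose class is a large multiple of $\rho$. On a resolution of this surface we have $\rho^2>0$ and $\nu\rho=\nu^2=0$, so $\nu$ is numerically trivial there by the Hodge index theorem. Hence $\nu$ has degree zero on the curve.
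\end{proof}

\begin{lem}\label{lem:nef}
If $\ell|_L=0$, then $q(\ell)=0$ and $\ell$ is nef.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:ell}. For the second we apply Lemma~\ref{lem:pencil} twice.

Given $b\in B$, choose $C\to B$ whose image contains $0$ and $b$. Then $W=\gU_C$ is irreducible by Lemma~\ref{lem:family}. Since $N$ retracts onto $L$, the class $\ell$ vanishes on the fibres of $\tW\to C$ that lie over $\Delta$. By parallel transport it vanishes on all smooth fibres. Lemma~\ref{lem:pencil} now shows that $\ell$ has degree zero on every curve in $L_b$.

Next, let $\Gamma\subset\gU$ be any irreducible curve and $C$ its normalisation. Let $W$ be a component of $\gU_C$ containing the graph of $C\to X$. By the previous paragraph, the divisor class $\ell$ is numerically trivial on the smooth projective fibres of $\tW\to C$, so it vanishes in their real cohomology. Lemma~\ref{lem:pencil} gives $\ell\cdot\Gamma=a\geq0$. Every curve in $X$ is the image of a curve in $\gU$, so $\ell$ is nef.
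\end{proof}

\subsection{Proof of Theorem~\ref{thm:proj}}
Assume (iii). Then $q(\ell,\delta)=0$ by \eqref{eq:ell}, and both classes have non-negative square. So they are proportional, and $\ell|_L=0$. Now (iv) follows from Lemma~\ref{lem:nef} and Corollary~\ref{cor:iso}. Clearly (iv) implies (i).

Assume (i), and let $f'\colon X\dashrightarrow B'$ be the fibration. The space $B'$ is Moishezon, so it has a non-constant meromorphic function $h$. The divisors $D_0$ and $D_\infty$ of zeros and poles of $h\circ f'$ have the same class $\delta\neq0$ and no common component. Hence $q(\delta)$ is a positive multiple of $\int_{D_0\cdot D_\infty}(\sigma\bar\sigma)^{n-1}\geq0$. For $b$ near $0$, the map $f'$ sends $L_b$ into a Stein neighbourhood of the point $f'(L)$, hence to a point. As $f'$ is dominant, we can choose $b$ so that $h$ is holomorphic at this point. Then $L_b$ misses $D_\infty$, so $\delta|_L=0$. This proves (iii).

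It remains to compare (ii) and (iii). Along a small deformation of the pair, the space $H^2(X,\IR)$, the form $q$, and the subspace $K$ are constant. If $X'$ is not projective, then the class $\ell'$ attached to $(X',L')$ is a non-zero element of $K\cap K^\perp$, by Section~\ref{sect:proof} and Corollary~\ref{cor:iso}. Any such element is isotropic, and it has type $(1,1)$ on $X$ by Lemma~\ref{lem:class}. So (ii) implies (iii).

Conversely, the local Torelli theorem identifies the deformation space of $X$ with the germ of the quadric $\{q=0\}\subset\IP(H^2(X,\IC))$ at $[\sigma]$. By Voisin's theorem \cite[Cor.~0.2]{Voi}, $L$ deforms with $X$ exactly along the intersection of this germ with $\IP(K_\IC)$. This intersection is smooth, with affine tangent space $K_\IC\cap\sigma^\perp$. A rational class orthogonal to a very general point of it is orthogonal to all its points, and hence to $K_\IC\cap\sigma^\perp$. Being real, such a class is also orthogonal to $\bar\sigma$, and thus to all of $K$. Together with Lemma~\ref{lem:class} this gives
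\begin{equation}\label{eq:NS}
\NS(X')_\IR=K^\perp\qquad\text{for a very general small deformation }(X',L').
\end{equation}
If (iii) holds, then $K^\perp\subset\delta^\perp\cap H^{1,1}(X,\IR)$ contains no class of positive square. So $X'$ is not projective, which proves (ii).\qed

\subsection{Consequences}

\begin{cor}[Matsushita \cite{Mat14}]
An almost holomorphic Lagrangian fibration $f'\colon X\dashrightarrow B'$ on a projective hyperk\"ahler manifold becomes holomorphic after a bimeromorphic change of the base.
\end{cor}

\begin{proof}
A general strong fibre $L$ is a compact K\"ahler manifold whose cotangent bundle $\Omega^1_L\cong N_{L/X}$ is trivial, so it is a torus. By the proof of Theorem~\ref{thm:proj}, the cycles $L_b$ are the fibres of a holomorphic map $f\colon X\to B$. The general fibres of $f'$ are among these cycles, so $f$ and $f'$ differ by a bimeromorphic map $B'\dashrightarrow B$.
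\end{proof}

\begin{rem}\label{rem:HW}
The third condition in \cite[Thm.~5.3]{GLR} asks for a non-zero effective divisor $D$ with class in $K$, without any restriction on $q(D)$. It follows from (iv), but our argument gives the converse only when $q(D)\geq0$. The remaining case is covered by the theorem of Hwang and Weiss \cite[Thm.~1.1]{HW}: a simply connected projective symplectic manifold containing a Lagrangian torus has a hypersurface disjoint from a deformation of that torus. Indeed, take $X'$ as in \eqref{eq:NS}. If $X'$ is not projective, then (ii) holds. If it is projective, their hypersurface gives a non-zero class in $K\cap K^\perp$, and (iii) holds. Thus the conditions of Theorem~\ref{thm:proj} are always satisfied. The full positive answer to Beauville's question therefore follows from \cite[Thm.~1.1]{HW} and the arguments above, with no use of the minimal model program or of semi-ampleness theorems.
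\end{rem}

\end{document}
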